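# A short proof of well-posedness for the inhomogeneous biharmonic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Guzmán and Pastor on $H^2$ well-posedness for $iu_t+\Delta^2u+\lambda|x|^{-b}|u|^\alpha u=0$. The solution is constructed from one fixed-time inequality and one Strichartz pair, with no case distinctions. The same inequality also gives their global existence and stability theorems, without the extra restrictions in dimensions 5, 6 and 7.

## 1. Introduction

Let $\lambda=\pm1$ and $\alpha,b>0$. On $\mathbb R^N$ put
$$F(u)=\lambda|x|^{-b}|u|^\alpha u,\qquad U(t)=e^{it\Delta^2},\qquad \mathcal DG(t)=i\int_0^tU(t-t')G(t')\,dt'.$$
A *solution* of $iu_t+\Delta^2u+F(u)=0$ with datum $u_0$ is a solution of $u=Uu_0+\mathcal DF(u)$. Write
$$\sigma(r)=\frac N2-\frac Nr,\qquad \mu=b+\frac{N\alpha}2,\qquad \kappa=\frac{2N}{N+2}.$$
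A pair $(q,r)$ is *admissible* if $2<q\le\infty$, $2\le r<\infty$ and $4/q=\sigma(r)$. The main hypothesis is
$$N\ge3,\qquad 0<b<\min\{N/2,4\},\qquad 1<\mu<2\alpha+4. \tag{H}$$
The last condition says that $\alpha>2(1-b)/N$ and $(N-4)\alpha<8-2b$. So (H) is exactly the hypothesis of the main local result of Guzmán and Pastor, [GP1, Theorem 1.2].

**Theorem A.** *Assume (H). For each $\eta>0$ there is $T=T(\eta,N,\alpha,b)>0$ such that every $u_0$ with $\|u_0\|_{H^2}\le\eta$ has a solution*
$$u\in C([-T,T];H^2)\cap L^q([-T,T];W^{2,r})\quad\text{for all admissible }(q,r).$$
*It is unique in $C([-T,T];H^2)$. The map $u_0\mapsto u$ is continuous from this ball of $H^2$ into each of these spaces.*

In the intercritical case $\mu>4$, that is $\alpha>(8-2b)/N$, put
$$s=\frac N2-\frac{4-b}\alpha=\frac{\mu-4}\alpha\in(0,2),\qquad \sigma^*=\min\{2,N/2\}.$$
The norm denoted $B(\dot H^{s_c})$ in [GP1] is
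$$\|u\|_B=\sup\{\|u\|_{L^qL^r}:\ 4/q=\sigma(r)-s,\ \ s\le\sigma(r)<\sigma^*\}.$$
The next two results contain Theorems 1.6 and 1.9 of [GP1].

**Theorem B.** *Assume (H) and $\mu>4$. For each $\eta>0$ there is $\delta>0$ with the following property. If $\|u_0\|_{H^2}\le\eta$ and $\|Uu_0\|_B<\delta$, then the solution is global and scatters in $H^2$. Moreover, for all admissible $(q,r)$,*
$$\|u\|_B\le2\|Uu_0\|_B,\qquad \|u\|_{L^qL^r}+\|\Delta u\|_{L^qL^r}\le2c\|u_0\|_{H^2},$$
*where $c$ is the constant of the linear estimate (11) below.*

**Theorem C.** *Assume (H) and $\mu>4$. Let $I\ni0$ be an interval, and let $\tilde u\in C(I;H^2)$ solve $\tilde u=U\tilde u_0+\mathcal D(F(\tilde u)-e)$. Suppose that on $I$, for an admissible pair $(\tilde q,\tilde r)$,*
$$\|\tilde u\|_{L^\infty H^2}\le M,\qquad\|\tilde u\|_B\le L,\qquad\|u_0-\tilde u_0\|_{H^2}\le M',$$
$$\|U(u_0-\tilde u_0)\|_B\le\varepsilon,\qquad \|e\|_{L^{\tilde q'}L^{\tilde r'}}+\|\nabla e\|_{L^2L^\kappa}\le\varepsilon .$$
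*If $\varepsilon<\varepsilon_1(M,M',L)$, then the solution $u$ with datum $u_0$ exists on $I$. With $C=C(M,M',L)$, it satisfies*
$$\|u-\tilde u\|_B\le C\varepsilon,\qquad \|u\|_B+\|u\|_{L^qW^{2,r}}\le C\quad\text{for admissible }(q,r).$$

In [GP1] all Strichartz constants are treated as one constant, and suprema or infima are taken over admissible pairs. Our constants depend on the admissible pairs only through the Strichartz constants, so with that convention we obtain the same statements.

### Previous proofs

In [GP1] the nonlinearity is split into its parts inside and outside the unit ball, and space-time exponents are chosen for each part. For Theorem A, the estimate of $F$ treats four ranges of $N$. The estimate of $\nabla F$ treats two, and one of these is divided into six ranges of $(b,\alpha)$. The global theorem needs five more nonlinear lemmas and has extra restrictions for $N=5,6,7$.

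The later results are as follows.

- Liu and Zhang [LZ] proved local well-posedness in all dimensions, with no lower bound on $\alpha$. Their range is larger than (H). The proof rests on new bilinear Strichartz estimates in Besov spaces.
- An, Ryu and Kim [ARK1] treated general Sobolev indices. They use fractional product and chain rules, four admissible pairs and two dual pairs, found by solving systems of inequalities. For continuity of the flow in this setting see [AJK], and for data of small Sobolev norm see [ARK2].
- The same authors gave a unified proof in Sobolev–Lorentz spaces [ARK3]. In $H^2$ it requires $\alpha>1$, so it does not give Theorem A.
- Guzmán and Pastor [GP2] used a Hardy–Littlewood inequality to prove the global and stability theorems in the range stated above, except that for $N=5$ they need $\alpha<7-2b$.

### What is new

The main contribution is the proof, which rests on two observations.

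1. A single space $W^{2,r}$ embeds in an open range of Lebesgue spaces. It can therefore absorb both the singularity and the tail of $|x|^{-b}$ at a fixed time. (In [ARK1] a single pair is used for the part near the origin only.)
2. If the contraction is run at the $H^1$ level instead of the $L^2$ level, the same inequality gives both the self-mapping and the contraction property.

The choice of exponents then reduces to picking a number in $(0,2)\cap(\mu-2\alpha-2,\mu-1)$. This interval is nonempty exactly when $1<\mu<2\alpha+4$. The nonlinear estimates use only the Hölder and Sobolev inequalities. As a by-product, Theorems B and C do not need the restriction $\alpha<7-2b$ of [GP2].

Sections 2 and 3 prove Theorem A, and Section 4 proves Theorems B and C. Section 5 recovers the $L^2$ theorem of [GP1].

### Linear estimates

We use the standard Strichartz estimates [P, Proposition 3.1]. For admissible pairs, on any time interval containing $0$,
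$$\|U\phi+\mathcal DG\|_{L^qL^r}\lesssim\|\phi\|_2+\|G\|_{L^{\tilde q'}L^{\tilde r'}},\tag{1}$$
$$\|\nabla\mathcal DG\|_{L^qL^r}\lesssim\|G\|_{L^2L^\kappa}\qquad(N\ge3).\tag{2}$$
In [P] the left side of (2) is $\||\nabla|^{1+2/q}\mathcal DG\|_{L^qL^{\bar r}}$ with $\sigma(\bar r)=2/q$, and (2) follows by Sobolev embedding. The functions estimated in (1) and (2) are continuous in time with values in $L^2$.

The pair $(4,\kappa')$ is admissible, and $L^2_t\subset L^{4/3}_t$ on bounded intervals. Hence on $[-T,T]$ with $T\le1$,
$$\|U\phi+\mathcal DG\|_{L^qW^{j+1,r}}\lesssim\|\phi\|_{H^{j+1}}+\|G\|_{L^2W^{j,\kappa}},\qquad j=0,1.\tag{3}$$

## 2. Fixed-time inequalities

Let $\beta>0$ and $1\le k<\ell_-<\ell<\ell_+<\infty$, with $N/k=\beta+N/\ell$. Then
$$\||x|^{-\beta}g\|_k\lesssim\|g\|_{\ell_-}+\|g\|_{\ell_+}.\tag{4}$$
This is Hölder's inequality, used with $\ell_+$ on $|x|\le1$ and with $\ell_-$ on $|x|>1$. It is an elementary substitute for the fact $|x|^{-\beta}\in L^{N/\beta,\infty}$ used in [ARK3].

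**Lemma 1.** *Let $N\ge3$, $2\le r<\infty$ and $d=N/r$. Suppose that*
$$(\alpha+1)(d-2)_+<\frac N2-b<(\alpha+1)d-1.\tag{5}$$
*Then there is a finite set $\mathcal M$ of exponents $m$ with $(d-2)_+<N/m<d$ such that, with $\|u\|_*=\sum_{m\in\mathcal M}\|u\|_m\lesssim\|u\|_{W^{2,r}}$,*
$$\big\||x|^{-b-j}|u|^\alpha w\big\|_\kappa\lesssim\|u\|_*^\alpha\,\|w\|_{W^{j+1,r}},\qquad j=0,1.$$

*Proof.* By Sobolev embedding, $W^{2,r}\subset L^m$ if $(d-2)_+<N/m<d$, and $W^{j+1,r}\subset L^n$ if $(d-1-j)_+<N/n<d$. By Hölder's inequality,
$$\||u|^\alpha w\|_\ell\le\|u\|_m^\alpha\|w\|_n,\qquad 1/\ell=\alpha/m+1/n.$$
As $m$ and $n$ vary, $N/\ell$ fills the open interval
$$\big(\alpha(d-2)_++(d-1-j)_+,\ \ (\alpha+1)d\big).$$
Its left endpoint is at most $(\alpha+1)(d-2)_++1-j$. By (5), the interval therefore contains $N/2-b+1-j=N/\kappa-(b+j)$. Apply (4) with $k=\kappa$ and $\beta=b+j$. ∎

We have the pointwise bounds
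$$|F(u)-F(v)|\lesssim|x|^{-b}(|u|^\alpha+|v|^\alpha)|u-v|,$$
$$|\nabla F(u)|\lesssim|x|^{-b}|u|^\alpha|\nabla u|+|x|^{-b-1}|u|^{\alpha+1}.$$
So under (5), Lemma 1 gives
$$\begin{aligned}\|F(u)\|_{W^{1,\kappa}}&\lesssim\|u\|_*^\alpha\|u\|_{W^{2,r}},\\ \|F(u)-F(v)\|_\kappa&\lesssim(\|u\|_*+\|v\|_*)^\alpha\|u-v\|_{W^{1,r}}.\end{aligned}\tag{6}$$
The pointwise gradient of $F(u)$ is its weak gradient, because $F(u)$ is locally absolutely continuous on almost every line parallel to an axis.

**Choice of the pair.** Assume $b<N/2$, and let
$$0<\tau\le2,\qquad \mu-2\alpha-2<\tau<\mu-1.\tag{7}$$
Define $(q,r)$ by $4/q=\sigma(r)=\tau/(\alpha+1)$. Then
$$(\alpha+1)d=(N/2-b)+(\mu-\tau),\qquad 1<\mu-\tau<2(\alpha+1).$$
Hence $d>0$ and (5) holds. Since $2<q<\infty$, the pair is admissible.

**An estimate without derivatives.** For $b<N$ put
$$\rho=\frac{N(\alpha+2)}{N-b},\qquad \nu=\sigma(\rho)=\frac\mu{\alpha+2},\qquad \gamma=\frac4\nu.$$
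If $\mu<2\alpha+4$, then $0<\nu<2$ and $(\gamma,\rho)$ is admissible. Since $N/\rho'=b+(\alpha+1)N/\rho$, estimate (4) and Hölder's inequality give
$$\|F(u)-F(v)\|_{\rho'}\lesssim\sum_\pm\big(\|u\|_{\rho_\pm}+\|v\|_{\rho_\pm}\big)^\alpha\|u-v\|_\rho\tag{8}$$
for any $\rho_-<\rho<\rho_+$ close enough to $\rho$.

## 3. Proof of Theorem A

**Existence.** By (H) there is $\tau<2$ satisfying (7). Let $(q,r)$ be the corresponding pair. For $T\le1$ put $Y_j=L^q([-T,T];W^{j,r})$, and let
$$\omega=\frac12-\frac{\alpha+1}q=\frac{2-\tau}4>0.$$
Let $\Phi u=Uu_0+\mathcal DF(u)$. If $\|u\|_{Y_2},\|v\|_{Y_2}\le R$, then (3), (6) and Hölder's inequality in time give
$$\|\Phi u\|_{Y_2}\le C\eta+CT^\omega R^{\alpha+1},\qquad \|\Phi u-\Phi v\|_{Y_1}\le CT^\omega R^\alpha\|u-v\|_{Y_1}.$$
Take $R=2C\eta$ and choose $T$ with $CT^\omega R^\alpha\le1/2$.

Following Kato [K], we give the closed ball of radius $R$ in $Y_2$ the metric of $Y_1$. It is complete because $Y_2$ is reflexive. The map $\Phi$ is a contraction of this ball, so it has a fixed point $u$. Since $F(u)\in L^2W^{1,\kappa}$, estimate (3) puts $u$ in all the spaces of the theorem.

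**Uniqueness.** Let $u,v\in C([-T,T];H^2)$ be solutions that agree at a point of a subinterval $J$. Since $0<\nu<2$, we may assume $H^2\subset L^{\rho_-}\cap L^{\rho_+}$. By (1) and (8),
$$\|u-v\|_{L^\gamma(J;L^\rho)}\le C|J|^{1-2/\gamma}\|u-v\|_{L^\gamma(J;L^\rho)},$$
where $C$ depends on $u$ and $v$ only through their $L^\infty H^2$ norms. As $\gamma>2$, this gives $u=v$ on $J$ when $J$ is short. Iterating gives $u=v$ on $[-T,T]$.

**Continuous dependence.** Let $u_{0,n}\to u_0$ in the ball of $H^2$, and put $w_n=u_n-u$. The contraction estimate gives $w_n\to0$ in $Y_1$. Since $w_n$ is bounded in $Y_2$, interpolation gives $w_n\to0$ in $L^qL^m$ for each $m\in\mathcal M$.

The real derivative $Df$ of $f(z)=|z|^\alpha z$ is continuous and homogeneous of degree $\alpha$. Hence for each $\epsilon>0$,
$$|Df(z+w)-Df(z)|\le\epsilon|z|^\alpha+C_\epsilon|w|^\alpha.$$
It follows that
$$\begin{aligned}|\nabla(F(u_n)-F(u))|\lesssim{}&|x|^{-b}(|u_n|^\alpha+|u|^\alpha)\big(|\nabla w_n|+|x|^{-1}|w_n|\big)\\&+|x|^{-b}\big(\epsilon|u|^\alpha+C_\epsilon|w_n|^\alpha\big)|\nabla u|.\end{aligned}$$
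Apply Lemma 1 to each term. Since $\epsilon$ is arbitrary, we obtain
$$\|F(u_n)-F(u)\|_{L^2W^{1,\kappa}}\lesssim T^\omega R^\alpha\|w_n\|_{Y_2}+o(1).$$
If the constant $C$ in the existence proof was taken large enough, (3) now gives $\|w_n\|_{Y_2}\le\frac12\|w_n\|_{Y_2}+o(1)$. So $w_n\to0$ in $Y_2$, and $F(u_n)\to F(u)$ in $L^2W^{1,\kappa}$. By (3), $u_n\to u$ in all the spaces of the theorem. ∎

## 4. Global existence and stability

Assume (H) and $\mu>4$. Now $\tau=2$ satisfies (7), so (6) holds for the admissible pair with $q=2\alpha+2$. From here on, $\mathcal M$ refers to this pair.

Since $(\alpha+2)\nu=4+\alpha s$ and $\rho<\infty$, we have $s<\nu<\sigma^*$. Define $a$ by $4/a=\nu-s$, and put $p=a/(\alpha+1)$ and $E=L^aL^\rho$. Then $\|u\|_E\le\|u\|_B$, and
$$\frac1{\gamma'}=\frac\alpha a+\frac1\gamma,\qquad \frac1p=\frac1{\gamma'}-\frac s4.\tag{9}$$
Define $r^*\le\infty$ and $q^*$ by $\sigma(r^*)=\sigma^*$ and $4/q^*=\sigma^*-s$. Since $s>0$ and $\nu+\sigma^*<4$, we have $\gamma'<p<q^*$.

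### 4.1. A linear estimate

To control the norm $B$, [GP1] quotes an inhomogeneous Strichartz estimate for non-admissible pairs. We prove the version we need, using the dyadic decomposition in time familiar from [KT] and [F].

**Lemma 2.** *If $\gamma'\le p_-<p<p_+\le q^*$, then*
$$\|\mathcal DG\|_B\lesssim\|G\|_{L^{p_-}L^{\rho'}}+\|G\|_{L^{p_+}L^{\rho'}}.$$

*Proof.* By [BKS], the kernel of $U(1)$ is $O((1+|x|)^{-N/3})$. Hence $U(1):L^{k'}\to L^\infty$ for $k>3$. We have $2\mu>N\alpha/2+4\ge(\alpha+2)\sigma^*$, so $\nu>\sigma^*/2$. Thus $\nu=\sigma^*(1-2/k)$ for some $k\in(4,\infty)$. Interpolating with $U(1):L^2\to L^2$ and rescaling gives
$$\|U(t)\|_{L^{\rho'}\to L^{r^*}}\lesssim|t|^{-(\nu+\sigma^*)/4}.\tag{10}$$

By symmetry we may assume that $G$ is supported in $t\ge0$. For $h\in2^{\mathbb Z}$ put
$$w_h(t)=\int_{t-2h}^{t-h}U(t-t')G(t')\,dt',\qquad A_h(t)=\|G\|_{L^{\gamma'}([t-2h,\,t-h];L^{\rho'})},$$
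so that $\mathcal DG=i\sum_hw_h$. By (1), $\|w_h(t)\|_2\lesssim A_h(t)$. By (10) and Hölder's inequality, $\|w_h(t)\|_{r^*}\lesssim h^{-\sigma^*/4}A_h(t)$. Therefore
$$\|w_h(t)\|_r\lesssim h^{-\sigma(r)/4}A_h(t)\qquad\text{uniformly for }2\le r\le r^*.$$

Let $(q,r)$ be a pair in the definition of $B$, so that $q\ge q^*$. Young's inequality, applied to $A_h^{\gamma'}=1_{[h,2h]}*\|G(\cdot)\|_{\rho'}^{\gamma'}$, gives
$$\|A_h\|_{L^q}\le h^{1/\gamma'+1/q-1/p_\pm}\|G\|_{L^{p_\pm}L^{\rho'}}.$$
By (9) we conclude that, uniformly in $(q,r)$,
$$\|w_h\|_{L^qL^r}\lesssim h^{1/p-1/p_\pm}\|G\|_{L^{p_\pm}L^{\rho'}}.$$
Sum over $h$, using $p_+$ for $h\le1$ and $p_-$ for $h>1$. ∎

Put $\|G\|_{\mathcal N}=\|G\|_{L^{\gamma'}L^{\rho'}}+\|\nabla G\|_{L^2L^\kappa}$. If $v=U\phi+\mathcal DG$, then (1) and (2) give, for admissible $(q,r)$,
$$\|v\|_{L^qL^r}+\|\Delta v\|_{L^qL^r}\le c\big(\|\phi\|_{H^2}+\|G\|_{\mathcal N}\big).\tag{11}$$

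### 4.2. Nonlinear estimates

Call a pair $(q,m)$ *interior* if $2<q<\infty$, $m<\infty$ and $0<\sigma(m)-4/q<2$. This is an open condition. For an interior pair, Sobolev embedding gives $L^qW^{2,r}\subset L^qL^m$, where $(q,r)$ is admissible.

The pair $(a,\rho)$ is interior, and so is $(2\alpha+2,m)$ for each $m\in\mathcal M$. Fix $a_-<a<a_+$ and $\rho_-<\rho<\rho_+$ so close to $a$ and $\rho$ that:

- estimate (8) holds;
- the six pairs in $\{a_-,a,a_+\}\times\{\rho_-,\rho_+\}$ are interior;
- Lemma 2 applies with $1/p_\pm=\alpha/a_\pm+1/a$.

Let $[u]$ be the sum of the norms $\|u\|_{L^qL^m}$ over these six pairs and the pairs $(2\alpha+2,m)$, $m\in\mathcal M$. Apply Hölder's inequality in time to (6) and (8), and use (9) and Lemma 2. This gives
$$\|F(u)\|_{\mathcal N}\lesssim[u]^\alpha\|u\|_X,\tag{12}$$
$$\|\mathcal D(F(u)-F(v))\|_B\lesssim([u]+[v])^\alpha\|u-v\|_E.\tag{13}$$
Here $X$ is an intersection of finitely many admissible spaces $L^qW^{2,r}$, including those with $q=\infty$, $q=\gamma$ and $q=2\alpha+2$. After adding finitely many more, we also have, for some $\theta\in(0,1)$,
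$$\|u\|_B\lesssim\|u\|_X,\qquad [u]\lesssim\|u\|_E^\theta\|u\|_X^{1-\theta}.\tag{14}$$

To obtain the first bound, add $q=q^*$. By Hölder's inequality, the norm $B$ is controlled by its two endpoint norms, with $q=\infty$ and $q=q^*$. Sobolev embedding bounds both of these, since $0<s<2$.

To obtain the second bound, write for each pair $(q,m)$ occurring in $[u]$
$$\Big(\frac1q,\frac1m\Big)=\theta\Big(\frac1a,\frac1\rho\Big)+(1-\theta)\Big(\frac1{q_1},\frac1{m_1}\Big).$$
For small $\theta$, all the pairs $(q_1,m_1)$ are interior. Add their exponents $q_1$ to $X$, and use the Hölder and Sobolev inequalities.

The constants in (11)–(14) do not depend on the time interval.

### 4.3. Proof of Theorem B

Let $c_X$ be the constant in (11) for the norm of $X$. On $\mathbb R\times\mathbb R^N$ consider
$$S=\{u:\ \|u\|_X\le2c_X\|u_0\|_{H^2},\ \ \|u\|_E\le2\|Uu_0\|_E\}.$$
By weak-$*$ compactness, $S$ is complete in the metric of $E$. By (14), $[u]\lesssim\delta^\theta\eta^{1-\theta}$ on $S$. So for small $\delta=\delta(\eta)$, estimates (12) and (13) give
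$$\|F(u)\|_{\mathcal N}\le\|u_0\|_{H^2},\qquad \|\mathcal D(F(u)-F(v))\|_B\le\tfrac12\|u-v\|_E\qquad(u,v\in S).$$
Since $0\in S$, it follows that $\Phi$ maps $S$ into itself and is a contraction. Its fixed point lies in $C(\mathbb R;H^2)$ and satisfies
$$\|u\|_B\le\|Uu_0\|_B+\tfrac12\|u\|_E\le2\|Uu_0\|_B.$$
The other bound follows from (11), and uniqueness was proved in Section 3. Finally,
$$\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{H^2}\lesssim\|F(u)\|_{\mathcal N([t_1,t_2])}\to0\tag{15}$$
as $t_1,t_2\to+\infty$ or $t_1,t_2\to-\infty$. Hence $u$ scatters. ∎

### 4.4. Proof of Theorem C

We use the usual subdivision argument. It suffices to treat $t\ge0$ and $\varepsilon\le1$. By (1), (2) and (14),
$$\|\mathcal De\|_B\lesssim\|\mathcal De\|_X\lesssim\varepsilon.$$

*Step 1: a bound for $\tilde u$.* The existence and uniqueness proofs of Section 3 apply unchanged, from any initial time, with $U\tilde u_0-\mathcal De$ in place of $Uu_0$. So $\tilde u\in X(J)$ for every compact interval $J\subset I$.

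Given $\delta>0$, divide $I$ into at most $1+(L/\delta)^a$ intervals on which $\|\tilde u\|_E\le\delta$. On one such interval, starting at $t_0$, the function $y(t)=\|\tilde u\|_{X([t_0,t])}$ is continuous and $y(t_0+)\lesssim M$. By (11), (12) and (14),
$$y\le C(M+1)+C\delta^{\alpha\theta}y^{1+\alpha(1-\theta)}.$$
For small $\delta=\delta(M)$, continuity gives $y\le2C(M+1)$. Summing over the intervals, we get
$$\|\tilde u\|_{X(I)}+[\tilde u]_I\le K=K(M,L).$$

*Step 2: comparison.* Let $u$ be the maximal solution given by Theorem A, and put $w=u-\tilde u$. Suppose that $T\in I$ lies in the lifespan of $u$ and that $[w]_{[0,T]}\le1$.

Then $[u]+[\tilde u]\le2K+1$ on $[0,T]$. All time exponents in $[\,\cdot\,]$ are finite. We can therefore divide $[0,T]$ into at most $n(K)$ intervals $J_k=[t_k,t_{k+1}]$, $k=0,1,\dots$, on which $[u]+[\tilde u]$ is below a fixed small constant. By (11) and (12),
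$$\|u\|_{X(J_k)}\le c_X\|u(t_k)\|_{H^2}+\tfrac12\|u\|_{X(J_k)}.$$
By induction, $\|u\|_{X([0,T])}\le C(M,M',L)$.

Next,
$$w=U(u_0-\tilde u_0)+\mathcal De+\sum_k\mathcal D\big(F(1_{J_k}u)-F(1_{J_k}\tilde u)\big),$$
and the $k$th term of the sum vanishes before time $t_k$. So (13) gives
$$\|w\|_{E(J_k)}\le\|w\|_{B([0,t_{k+1}])}\le C\varepsilon+\tfrac12\sum_{l\le k}\|w\|_{E(J_l)}.$$
By induction, $\|w\|_{E(J_k)}\le2^{k+1}C\varepsilon$. Hence $\|w\|_{B([0,T])}\le C(K)\varepsilon$. Now (14) gives
$$[w]_{[0,T]}\le C(M,M',L)\,\varepsilon^\theta\le\tfrac12,$$
provided $\varepsilon_1$ is small.

By continuity in $T$, these bounds hold for every $T\in I$ in the lifespan of $u$. In particular $\|u(t)\|_{H^2}$ stays bounded, so Theorem A extends $u$ to all of $I$. The remaining bounds follow from (11), (12) and (14). ∎

Step 1 with $e=0$, together with (12) and (15), also proves the scattering criterion [GP1, Proposition 1.7]: a global solution that is bounded in $H^2$ and has $\|u\|_B<\infty$ scatters in $H^2$.

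## 5. The $L^2$ theorem

Estimate (8) also gives [GP1, Theorem 1.1]. Let $N\ge1$, $0<b<\min\{4,N\}$ and $0<\alpha<(8-2b)/N$. Then $\mu<4$, so $\gamma>\alpha+2$.

Take $\rho_\pm$ so close to $\rho$ that the admissible pairs $(\gamma_\pm,\rho_\pm)$ satisfy $\gamma_->\gamma_+>\alpha+2$. For $T\le1$ put $Z=L^{\gamma_+}([-T,T];L^{\rho_-}\cap L^{\rho_+})$. By (1) and (8), $\|Uu_0\|_Z\lesssim\|u_0\|_2$ and
$$\|\Phi u-\Phi v\|_Z\lesssim\|F(u)-F(v)\|_{L^{\gamma'}L^{\rho'}}\lesssim T^{1-\frac1\gamma-\frac{\alpha+1}{\gamma_+}}(\|u\|_Z+\|v\|_Z)^\alpha\|u-v\|_Z.$$
The power of $T$ is positive. The contraction principle therefore gives a solution for a time $T=T(\|u_0\|_2)$, and the same estimate gives uniqueness in $Z$. By (1), the solution lies in $C([-T,T];L^2)$ and in every admissible $L^qL^r$, with locally Lipschitz dependence on $u_0$ in these norms.
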